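# Generic convergence for Hamilton–Jacobi equations without monotonicity or convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the large-time behaviour of $u_t+H(x,u,Du)=c$ on a closed manifold, where $H$ is only continuous, Lipschitz in $u$ and coercive in $p$. For all but countably many $c$, every bounded solution converges uniformly to a stable stationary solution, unless its initial datum lies on a countable union of Lipschitz hypersurfaces. For Tonelli Hamiltonians in dimension at most three and almost every $c$, the stable stationary solutions are locally finite, and an open dense set of data either converge to one of them exponentially or tend to $\pm\infty$. For Tonelli Hamiltonians and every $c$, every bounded uniformly stable solution converges. Examples show that neither the exceptional constants nor the exceptional data can be removed.

## 1. Introduction

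Let $M$ be a closed connected Riemannian manifold of dimension $n$. We consider viscosity solutions of

$$u_t+H(x,u,Du)=c\quad\text{on }M\times(0,\infty),\qquad u(\cdot,0)=\varphi\in C(M),\tag{1.1}$$

and call $c$ the *level*. Our standing assumption is:

**(H)** $H$ is continuous, $|H(x,u,p)-H(x,v,p)|\le\lambda|u-v|$ for some $\lambda>0$, and $H(x,0,p)\to+\infty$ as $|p|\to\infty$, uniformly in $x$.

We call $H$ *Tonelli* if in addition it is $C^\infty$, superlinear in $p$, and $H_{pp}>0$. We write $u(t)=T^c_t\varphi$ for the solution and $\|\cdot\|$ for the supremum norm.

### Known results

For $H$ independent of $u$, bounded solutions converge under strict convexity or related conditions. This is due to Fathi [F], Namah–Roquejoffre [NR], Barles–Souganidis [BS] and Davini–Siconolfi [DS]. Su and Yan [SY] (see also [SWY]) extended Fathi's theorem to Tonelli Hamiltonians that are nondecreasing in $u$. Monotonicity makes the semigroup nonexpansive, which is essential in their proof.

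Without monotonicity, the main results are as follows.

- For convex $H$, the lower limit of a bounded solution is a stationary solution [WWY2, IWWY].
- Bounded solutions need not converge. Wang, Yan and Zhao found periodic and almost periodic ones [WYZ1, WYZ2].
- Ruan, Wang and Yan [RWY] gave criteria for stability, instability and uniqueness of stationary solutions, assuming a sign for the averages of $H_u$ over Mather measures. See also [XYZ, NY].
- For the affine Tonelli model $H=a(x)u+h(x,p)$, the global dynamics away from one critical level is described by Ni–Wang [NW] and Jin–Yan–Zhao [JYZ1, JYZ2]. This model has at most one asymptotically stable solution.

To my knowledge, the behaviour of a typical solution was unknown for general nonlinear dependence on $u$, even for Tonelli $H$. For uniformly parabolic equations the corresponding question is answered by Hirsch's generic convergence theory [Hi, EHS]. That theory needs strong monotonicity, which first-order equations lack. Its main tool, the limit set dichotomy, fails for semiflows that are merely monotone [SW].

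### Results

Write $\varphi\ll\psi$ if $\varphi<\psi$ everywhere. A subset of $C(M)$ is *unordered* if it contains no pair $\varphi\ll\psi$. It is *thin* if it is a countable union of unordered sets.

Fix $x_0\in M$. If $\psi+a$ and $\psi'+a'$ lie in an unordered set, where $a,a'\in\mathbb R$ and $\psi(x_0)=\psi'(x_0)=0$, then $|a-a'|\le\|\psi-\psi'\|$. So a thin set lies in countably many Lipschitz hypersurfaces. It is meagre and Haar null, and it meets each line $\varphi+\mathbb R$ in a countable set.

Call the pair $(c,\varphi)$ *regular* if there is $w\in C(M)$ with

$$\|T_t^{c'}\psi-w\|\to0\qquad\text{as }(t,c',\psi)\to(\infty,c,\varphi).$$

Thus the solution converges, and its limit changes little when the level or the datum is perturbed.

**Theorem A (generic convergence).** *Assume* (H).

1. *For each $\varphi$ there is a countable set $E_\varphi\subset\mathbb R$ such that $(c,\varphi)$ is regular whenever $c\notin E_\varphi$ and $T^c_t\varphi$ is bounded. For almost every such $c$, $\|T_t^c\varphi-w\|=O\big(t^{-1/((n+1)(n+2))}\big)$.*
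2. *There is a countable set $\Sigma\subset\mathbb R$, depending only on $H$, with the following property. For $c\notin\Sigma$, the data $\varphi$ for which $T^c_t\varphi$ is bounded but $(c,\varphi)$ is not regular form a thin set.*
3. *The limit of a regular pair is a Lyapunov stable solution of $H(x,w,Dw)=c$.*
4. *If $H(x,0,p)\ge\alpha|p|-C$ for some $\alpha>0$, every unbounded solution tends uniformly to $+\infty$ or to $-\infty$.*

If $H(x,u,0)\to\pm\infty$ uniformly as $u\to\pm\infty$, then all solutions are bounded, and the theorem says that the generic solution converges.

**Theorem B (global dynamics).** *Let $H$ be Tonelli. Suppose that $n\le3$, or that $n$ is arbitrary and $H_p(x,u,0)\equiv0$. Then for almost every $c$:*

1. *Every Lyapunov stable stationary solution attracts a neighbourhood exponentially fast, and each bounded subset of $C(M)$ contains only finitely many such solutions.*
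2. *The data whose solutions converge exponentially to one of these, or tend uniformly to $\pm\infty$, form an open dense set with thin complement.*

The next theorem holds at every level. A solution $u$ is *uniformly stable* if for each $\eta>0$ there is $\delta>0$ such that, for all $t_0\ge0$,

$$\|\psi-u(t_0)\|<\delta\quad\Longrightarrow\quad\sup_{t\ge0}\|T^c_t\psi-u(t_0+t)\|\le\eta .$$

**Theorem C (stability implies convergence).** *If $H$ is Tonelli, every bounded uniformly stable solution converges uniformly to a stationary solution. In particular, no nonstationary time-periodic solution is Lyapunov stable.*

All orbits of a nonexpansive semigroup are uniformly stable. So Theorem C contains the convergence theorem of [SY], and Fathi's theorem for smooth $H$.

**Theorem D (sharpness).**

1. *Every countable set $\Sigma_0\subset\mathbb R$ is, for some $H$ satisfying* (H), *exactly the set of levels at which a nonempty open set of data have bounded nonconvergent solutions.*
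2. *Such a level exists for a real-analytic Tonelli Hamiltonian on $\mathbb T^3$ that is affine in $u$.*
3. *For every smooth flow on $M$ there is a Tonelli $H$ such that, for every $c$, the flow is a factor of $T^c_t$ restricted to a compact forward invariant set.*

By (2), generic convergence is false for a fixed Tonelli equation in general. By (3), the exceptional data can carry arbitrary dynamics, as in Smale's construction for competitive systems [Sm]. I do not know whether Theorem B holds for all Tonelli $H$ when $n\ge4$.

There are two main new tools. Proposition 3.1 compares solutions of different levels at *unrelated* large times. Theorem 6.1 is a Sard theorem for Mather measures. I also use two known ideas: small dilations of time, as in [BS, DS], and the countability of the jumps of an ordered family, as in [Hi].

## 2. Preliminaries

Under (H), problem (1.1) has a unique continuous solution, and the comparison principle holds for continuous sub- and supersolutions [Ba, IWWY]. The substitution $u\mapsto e^{-\lambda t}u$ makes the equation proper, and coercivity replaces the usual continuity condition in $x$. Hence $T^c_t\varphi$ is nondecreasing in $c$ and $\varphi$. Adding functions of $t$ to a solution and comparing gives, for $\varepsilon\ge0$,

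$$\|T^c_t\varphi-T^c_t\psi\|\le e^{\lambda t}\|\varphi-\psi\|,\qquad T_t^{c+\varepsilon}\varphi\ge T_t^c\varphi+\frac\varepsilon\lambda(1-e^{-\lambda t}).\tag{2.1}$$

We use three more elementary facts.

**(P1)** A continuous viscosity subsolution of $H(x,0,Dw)\le C$ is Lipschitz, with a constant depending only on $H$ and $C$. So uniformly bounded families of stationary solutions with bounded levels are equi-Lipschitz.

**(P2)** Let $u$ be a solution of level $c$, let $J\subset(0,\infty)$ be a compact interval, and let $P\in C^1(J)$. If $Z(x)=\max_{s\in J}[u(x,s)-P(s)]$ is attained at an interior point $s$, then

$$P'(s)+H(x,u(x,s),p)\le c\qquad\text{for all }p\in D^+Z(x).$$

Indeed, $(p,P'(s))\in D^+u(x,s)$. Likewise, if $Y(x)=\min_{s\in J}[u(x,s)+P(s)]$ is attained at an interior point $s$, then $-P'(s)+H(x,u(x,s),p)\ge c$ for all $p\in D^-Y(x)$.

**(P3)** If $g\le g'$ are $K$-Lipschitz and bounded by $B$, integration over a ball around a maximum point of $g'-g$ gives

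$$\|g'-g\|^{n+1}\le C\int_M(g'-g),\qquad C=C(M,K,B).$$

Consequently there is $C_1=C_1(M,K,B)$ such that, in any chain $g_0\le\dots\le g_m$ of such functions with $m\ge C_1\eta^{-(n+1)}$, some $j<m$ satisfies $g_{j+1}\le g_j+\eta$.

## 3. Comparison at unrelated times

**Proposition 3.1.** *Assume* (H) *and let $B\ge1$. There are constants $C,K$, depending only on $M,H,B$, with the following property. Let $|c|\le B$ and $0<\varepsilon\le1$. Suppose that $u(t)=T^c_t\varphi$ and $v(t)=T_t^{c+\varepsilon}\varphi$ are bounded by $B$. Then there is a $K$-Lipschitz function $z$ on $M$ such that*

$$u(s)\le z\le v(t)\qquad\text{for all }s,t\ge C\varepsilon^{-(n+2)}.$$

*Proof.* **Step 1: a cone of times.** Choose $C_0\ge1$ with $c-H(x,r,p)\le C_0$ whenever $|c|,|r|\le B$. Put $\delta=\varepsilon/C_0$.

If $(p,q)\in D^+u(x,t)$, then $q+H\le c$, so $q\le C_0$. Hence $\kappa q+H\le c+\varepsilon$ for $1\le\kappa\le1+\delta$. So $u(x,\kappa t)$ is a subsolution of level $c+\varepsilon$, and comparison gives

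$$u(s)\le v(t)\qquad\text{for }t\le s\le(1+\delta)t.\tag{3.1}$$

**Step 2: a stationary subsolution.** Put $N=2B+1$ and $\eta=\varepsilon/(4+2\lambda)$. Let $K$ be the constant of (P1) for the inequality $H(x,0,Dw)\le B+2N+\lambda B$. Set

$$m=\lceil C_1\eta^{-(n+1)}\rceil,\quad \ell=(m+1)(N+1),\quad t_0=2\ell/\delta,\quad s_0=t_0+\ell .$$

Then $[s_0-\ell,s_0+\ell]=[t_0,(1+\delta)t_0]$. Define

$$W_R(x)=\max_{|s-s_0|\le R}u(x,s),\qquad U_R(x)=\max_{|s-s_0|\le R+N}\Big[u(x,s)-(|s-s_0|-R)_+^2\Big].$$

Both families are nondecreasing in $R$, and $W_R\le U_R\le W_{R+N}$. Since $N^2>2B$, the maximum defining $U_R$ is attained in the interior. By (P2) and (P1), $U_R$ is $K$-Lipschitz.

By (P3), some $j<m$ satisfies $U_{(j+1)(N+1)}\le U_{j(N+1)}+\eta$. For $R=j(N+1)+N$ this gives

$$W_{R+1}\le W_R+\eta .$$

Now let

$$Z(x)=\max_{|s-s_0|\le R+1}\Big[u(x,s)-2\eta(|s-s_0|-R)_+^2\Big].$$

At the endpoints the bracket is at most $W_{R+1}-2\eta<W_R\le Z$, so the maximum is attained in the interior. The penalty is at most $2\eta$, and its derivative is at most $4\eta$ in absolute value. By (P2), in the viscosity sense,

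$$H(x,Z,DZ)\le c+4\eta+2\lambda\eta=c+\varepsilon .$$

Moreover, (3.1) gives $u(s_0)\le Z\le W_{R+1}\le v(t_0)$.

**Step 3: a stationary supersolution.** Put $V(\tau)=T^{c+\varepsilon}_\tau Z$. Since $Z$ is a subsolution, $V$ is nondecreasing in $\tau$. By comparison,

$$u(s_0+\tau)\le V(\tau)\le v(t_0+\tau).\tag{3.2}$$

In particular $|V|\le B$.

Each $V(\tau)$ is $K$-Lipschitz. To see this, let $\tau>0$ and consider $\max_{|s-\tau|\le\tau/2}[V(x,s)-k(s-\tau)^2]$. For large $k$ the maximum is attained at an interior point $s\ge\tau$. So these functions are $K$-Lipschitz by (P2) and (P1), and they converge to $V(\tau)$ as $k\to\infty$. The case $\tau=0$ follows by continuity.

By (P3), there is an odd integer $\tau<2m$ with $V(\tau+1)\le V(\tau-1)+\eta$. Define

$$Y(x)=\min_{|s-\tau|\le1}\big[V(x,s)+2\eta(s-\tau)^2\big].$$

Then $V(\tau-1)\le Y\le V(\tau)$. The minimum is attained in the interior, because the endpoint values exceed $V(x,\tau)$. By (P2),

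$$H(x,Y,DY)\ge c+\varepsilon-4\eta-2\lambda\eta=c .$$

By (3.2), $u(s_0+\tau-1)\le Y$. Comparison with the stationary supersolution $Y$ gives $u(s)\le Y\le V(\tau)$ for all $s\ge s_0+\tau$. Also $v(t)\ge V(t-t_0)\ge V(\tau)$ for all $t\ge t_0+\tau$. Take $z=V(\tau)$ and note that $s_0+2m\le C\varepsilon^{-(n+2)}$. ∎

## 4. Proof of Theorem A

**Part 1.** By monotonicity, the set $I$ of levels $c$ for which $u^c(t)=T_t^c\varphi$ is bounded is an interval. The bound is uniform on compact subintervals. The function

$$\Phi(c)=\int_M\liminf_{t\to\infty}u^c(x,t)\,dx$$

is nondecreasing on $I$. Let $E_\varphi$ consist of the endpoints of $I$ and the discontinuities of $\Phi$.

Let $c\in I\setminus E_\varphi$ and let $\varepsilon$ be small. Proposition 3.1 gives $K$-Lipschitz functions $z^\pm$ such that, for $t\ge C\varepsilon^{-(n+2)}$,

$$u^{c-2\varepsilon}(t)\le z^-\le u^{c-\varepsilon}(t)\le u^{c+\varepsilon}(t)\le z^+\le u^{c+2\varepsilon}(t).$$

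By (P3),

$$\|z^+-z^-\|^{n+1}\le C\big(\Phi(c+2\varepsilon)-\Phi(c-2\varepsilon)\big).\tag{4.1}$$

Suppose that $|c'-c|\le\varepsilon/2$ and $\|\psi-\varphi\|\le\varepsilon e^{-\lambda}(1-e^{-\lambda})/(2\lambda)$. By (2.1), the inequalities $u^{c-\varepsilon}(t)\le T^{c'}_t\psi\le u^{c+\varepsilon}(t)$ hold at $t=1$, hence for all $t\ge1$. So $z^-\le T_t^{c'}\psi\le z^+$ for $t\ge C\varepsilon^{-(n+2)}$.

The right side of (4.1) tends to $0$ with $\varepsilon$, so $(c,\varphi)$ is regular by the Cauchy criterion. For almost every $c$, $\Phi$ is differentiable at $c$ and the right side is $O(\varepsilon)$. Taking $\varepsilon$ of order $t^{-1/(n+2)}$ gives the rate.

**Part 2.** Let $\mathcal D\subset C(M)$ be countable and dense, and put $\Sigma=\bigcup_{\psi\in\mathcal D}E_\psi$. Fix $c\notin\Sigma$. Let $\mathcal B$ be the set of data with bounded solutions. Any function lying between two elements of $\mathcal B$ belongs to $\mathcal B$. Each $\psi\in\mathcal D\cap\mathcal B$ gives a regular pair, whose limit we call $w_\psi$.

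The set of $\varphi\in\mathcal B$ such that $\varphi+s\notin\mathcal B$ for all $s>0$ is unordered. So is the corresponding set for $\varphi-s$. All other elements of $\mathcal B$ are interior points.

For an interior point $\varphi$, choose $\psi_k^-\ll\varphi\ll\psi_k^+$ in $\mathcal D\cap\mathcal B$, converging to $\varphi$ uniformly and monotonically. The two sequences $w_{\psi_k^\pm}$ are monotone, bounded and equi-Lipschitz. So they converge uniformly, to limits $w^-(\varphi)\le w^+(\varphi)$.

If these limits coincide, then $(c,\varphi)$ is regular. Indeed, for each $k$ all data near $\varphi$ lie between $\psi_k^-$ and $\psi_k^+$, and the pairs $(c,\psi_k^\pm)$ are regular.

Otherwise $\varphi$ belongs to one of the countably many sets

$$\mathcal N_{x,q}=\{\varphi:\ w^-(\varphi)(x)<q<w^+(\varphi)(x)\},$$

where $q\in\mathbb Q$ and $x$ ranges over a countable dense subset of $M$. If $\varphi\ll\varphi'$, then $w^+(\varphi)\le w^-(\varphi')$. So each $\mathcal N_{x,q}$ is unordered.

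**Part 3.** The limit $w$ is fixed by the semigroup, by continuity. By regularity and Part 1, there are levels $c^-<c<c^+$, arbitrarily close to $c$, such that $T_t^{c^\pm}\varphi$ converge to stationary solutions $w^\pm$ arbitrarily close to $w$. By (2.1), $w^-\ll w\ll w^+$.

At level $c$, the function $w^-$ is a subsolution and $w^+$ is a supersolution. So the sets $\{\psi:w^-\le\psi\le w^+\}$ are arbitrarily small forward invariant neighbourhoods of $w$.

**Part 4.** Choose $k(r)=C\sqrt{1+r^2}$ so that

$$H(x,r,p)-c\ge\alpha|p|-k(r),\qquad H(x,r,0)-c\le k(r).$$

Let $\Theta_s$ be the flow of $\dot r=k(r)$. Each $\Theta_s$ is an increasing diffeomorphism of $\mathbb R$. Comparison gives

$$\Theta_{-s}(\min u(t))\le u(t+s)\le\Theta_s(\max u(t)).\tag{4.2}$$

With $\tau=\operatorname{diam}(M)/\alpha$, we also have

$$\max u(t+\tau)\le\Theta_\tau(\min u(t)).\tag{4.3}$$

To prove this, let $x_0$ minimize $u(t)$ and let $\eta>0$. Choose a smooth nondecreasing function $g$, equal to $\min u(t)+\eta$ on a neighbourhood of $(-\infty,0]$, with $g(d(x,x_0))\ge u(x,t)$. The distance function solves $|Dd|=1$ away from $x_0$ in the viscosity sense. Hence $\Theta_s\big(g(d(x,x_0)-\alpha s)\big)$ is a supersolution. Compare, set $s=\tau$, and let $\eta\to0$.

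Suppose $u$ is unbounded below. By (4.3), $\max u(t_j)\to-\infty$ along some sequence $t_j\to\infty$. Choose $t_*>0$ with $u(t_*)\le u(0)$. Then $u(it_*)$ is nonincreasing in $i\in\mathbb N$. By (4.2), $\max u(it_*)\to-\infty$ along a subsequence, hence along the whole sequence. By (4.2) again, $\max u(t)\to-\infty$.

If $u$ is unbounded above, (4.3) gives $\min u(t_j)\to+\infty$ along a sequence, and the argument is symmetric. ∎

## 5. Tonelli Hamiltonians and the proof of Theorem C

In Sections 5 and 6, $H$ is Tonelli and $L(x,u,v)$ is its Lagrangian, so $|L_u|\le\lambda$. We use the following results of [WWY1, WWY2].

**(T1)** Solutions are locally Lipschitz for $t>0$. For a solution $u$ of level $c$ and a Lipschitz curve $\gamma$,

$$\frac{d}{dt}u(\gamma(t),t)\le L\big(\gamma,u(\gamma,t),\dot\gamma\big)+c\quad\text{a.e.}$$

The curve is *calibrated* if equality holds. Every point $(x,t)$ is the endpoint of a calibrated curve defined on the whole past of the solution. A calibrated curve is smooth, and its *lift* $(\gamma,u,p=L_v)$ is an orbit of

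$$\dot x=H_p,\qquad\dot p=-H_x-H_up,\qquad\dot u=p\cdot H_p-H+c.\tag{5.1}$$

**(T2)** The map $T^c_1$ sends bounded sets to bounded equi-Lipschitz sets. If $u$ is a bounded solution, then $\liminf_{t\to\infty}u(t)$ is a stationary solution.

Let $w$ be a stationary solution of level $c$, with $|c|,\|w\|\le B$. Let $\gamma$ be calibrated for $w$ on an interval containing $0$, and put $z=w\circ\gamma$. By (P1) and superlinearity, the lift of $\gamma$ lies in a compact set depending only on $B$. Since lifts solve (5.1), every sequence of such curves has a subsequence converging in $C^1_{\rm loc}$, and the limit is calibrated for the limit solution.

Applying (T1) to $t\mapsto\gamma(\kappa t)$ shows that $\kappa\mapsto L(\gamma,z,\kappa\dot\gamma)+c-\kappa\dot z$ is minimal at $\kappa=1$. Thus $H=c$ along the lift. Put

$$b(t)=L_u(\gamma,z,\dot\gamma)=-H_u,\qquad A(t)=\exp\int_0^tb .$$

**Lemma 5.1.** *There is $\Lambda\ge1$, depending only on $H$ and $B$, with the following property. Let $V$ be a solution of level $c'$, and let $\sigma$ be a $C^1$ change of time with $\dot\sigma=1+\theta$ and $|\theta|\le\frac12$. Then $r(t)=V(\gamma(t),\sigma(t))-z(t)$ satisfies*

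$$\dot r\le br+\Lambda(r^2+\theta^2)+(1+\theta)(c'-c)\quad\text{a.e.}\tag{5.2}$$

*Proof.* By (T1), $\dot r\le G(t,r,\theta)+(1+\theta)(c'-c)$, where

$$G=(1+\theta)\Big[L\Big(\gamma,z+r,\frac{\dot\gamma}{1+\theta}\Big)+c\Big]-\big[L(\gamma,z,\dot\gamma)+c\big].$$

At $r=\theta=0$ we have $G=0$, $G_r=b$ and $G_\theta=c-H=0$. Taylor's formula gives (5.2) for $|r|\le1$. For $|r|>1$, use $G(t,r,\theta)\le G(t,0,\theta)+\frac32\lambda|r|$ and $|b|\le\lambda$. ∎

**Proof of Theorem C.** Let $u$ be bounded and uniformly stable, and let $w=\liminf_{t\to\infty}u(t)$. Let $\Omega$ be the set of locally uniform limits on $M\times\mathbb R$ of translates $u(\cdot,t_j+\cdot)$ with $t_j\to\infty$. By (T2), every such sequence has a convergent subsequence. The set $\Omega$ is invariant under time translation. Each $U\in\Omega$ is a solution, satisfies $U\ge w$, and is uniformly stable for all starting times in $\mathbb R$.

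*Claim. If $U\in\Omega$ and $U(x,0)=w(x)$, then $U(x,s)=w(x)$ for $|s|\le e^{-\lambda}/(2\Lambda)$.*

Let $\gamma:(-\infty,0]\to M$ be calibrated for $U$, with $\gamma(0)=x$. The function $D(t)=U(\gamma(t),t)-w(\gamma(t))$ satisfies $D\ge0$, $\dot D\ge-\lambda D$ and $D(0)=0$. Hence $D\equiv0$, and $\gamma$ is also calibrated for $w$. Put $I_T=\int_{-T}^0A$.

We first show that $I_\infty=\infty$. Suppose not, and put $\eta=1/(4\Lambda I_\infty)$. The function

$$\bar r(t)=-\eta A(t)\Big(2-\frac1{I_\infty}\int_{-T}^tA\Big)$$

satisfies $\dot{\bar r}=b\bar r+\eta A^2/I_\infty\ge b\bar r+\Lambda\bar r^2$ on $[-T,0]$. Let $V$ be the solution with $V(-T)=U(-T)-2\eta A(-T)$. By (5.2) with $\theta=0$ and comparison for ODEs,

$$V(x,0)-U(x,0)\le\bar r(0)\le-\eta .$$

But $A(-T)\to0$ along a sequence, since $A$ is integrable. This contradicts uniform stability.

Now let $T\ge1$ and $0<|s|\le e^{-\lambda}/(2\Lambda)$. Put $\theta=sA/I_T$. Since $|b|\le\lambda$, we have $A\le e^\lambda I_T$ on $[-T,0]$, so $|\theta|\le\frac12$. The change of time with $\sigma(-T)=-T$ has $\sigma(0)=s$. The function

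$$\bar r(t)=\frac{|\theta(t)|}{I_T}\int_{-T}^tA$$

vanishes at $-T$, satisfies $0\le\bar r\le|\theta|$, and obeys

$$\dot{\bar r}=b\bar r+\theta^2/|s|\ge b\bar r+\Lambda(\bar r^2+\theta^2).$$

By (5.2) with $V=U$, we get $U(x,s)-w(x)\le\bar r(0)=|s|/I_T$. Letting $T\to\infty$ proves the claim.

Fix $x$. Choose $t_j\to\infty$ such that $u(x,t_j)\to w(x)$ and the translates converge to some $U\in\Omega$. Iterating the claim gives $U(x,\cdot)\equiv w(x)$. By uniform stability, $\sup_{t\ge0}\|u(t_j+t)-U(t)\|\to0$. Therefore $u(x,t)\to w(x)$, and the convergence is uniform by (T2).

Finally, a Lyapunov stable periodic solution is uniformly stable, by (2.1) applied over one period. ∎

## 6. A Sard theorem and the proof of Theorem B

Let $w$ be a stationary solution. A *Mather measure* of $w$ is an invariant probability measure of (5.1) carried by the lifts of $w$-calibrated curves $\mathbb R\to M$. Equivalently, it is an invariant probability measure on the closure of the 1-jet graph of $w$. Its *exponent* is $\chi(\mu)=\int H_u\,d\mu$. We use [RWY, Theorems 1.2 and 1.3]:

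**(T3)** If all Mather measures of $w$ have positive exponent, then $w$ is stable and attracts a neighbourhood exponentially fast. If one has negative exponent, then $w$ is not Lyapunov stable.

Call $c$ *neutral* if there is a bounded sequence $w_k$ of stationary solutions of level $c$, with ergodic Mather measures $\mu_k$, such that $\chi(\mu_k)\to0$.

**Theorem 6.1.** *If $n\le3$, or if $H_p(x,u,0)\equiv0$, the neutral levels have Lebesgue measure zero.*

The proof is in the spirit of Mather's graph theorem [Ma] and of the work of Fathi, Figalli and Rifford on the Mather quotient [FFR], where the threshold $n\le3$ also occurs.

**Lemma 6.2.** *For each neutral $c$ there are a stationary solution $w$ of level $c$ and a $w$-calibrated curve $\gamma:\mathbb R\to M$ such that:*

*(a) $A(t)\le1$ for all $t\in\mathbb R$;*

*(b) for each stationary solution $w'$ of level $c'\le c$, the function $(w'-w)\circ\gamma$ is either everywhere $\ge0$ or everywhere $\le0$.*

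*If $H_p(x,u,0)\equiv0$, the curve can be chosen constant.*

*Proof.* Let $\gamma_k$ be the projection of a $\mu_k$-typical orbit. It is forward recurrent. By Birkhoff's theorem, $a_k(t)=\int_0^tb_k$ satisfies $a_k(t)/t\to-\chi(\mu_k)$ as $t\to\pm\infty$.

Put $\delta_k=|\chi(\mu_k)|+1/k$. The function $a_k(t)-\delta_k|t|$ attains its maximum at some $t_k$, and so $a_k(t)-a_k(t_k)\le\delta_k|t-t_k|$ for all $t$. Shift time so that $t_k=0$, and pass to a limit $(w,\gamma)$ of $(w_k,\gamma_k)$. This gives (a).

By (5.2), once $(w'-w_k)\circ\gamma_k$ is nonpositive it stays nonpositive. By recurrence it is then nonpositive at all times. So the alternative in (b) holds for each $k$, and it passes to the limit.

If $H_p(x,u,0)\equiv0$, then along the lift of $\gamma_k$ we have $\dot u=p\cdot H_p\ge0$, with equality only when $p=0$. Recurrence forces $p\equiv0$. So each $\gamma_k$ is constant, and so is $\gamma$. ∎

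Choose one such pair $(w_c,\gamma_c)$ for each neutral $c$. Let $\Delta_B$ be the set of neutral $c$ with $|c|,\|w_c\|\le B$. Fix a chart of $M$ whose image contains the closed ball of radius $2$ in $\mathbb R^n$.

**Lemma 6.3.** *Let $c\in\Delta_B$ and $|s|\le1$. Then $w_c$ is differentiable at $y=\gamma_c(s)$. Consider all the points $(c,y,z,p)=(c,y,w_c(y),Dw_c(y))$ obtained in this way with $y$ in the unit ball of the chart. Any two of them satisfy*

$$|c-c'|^{1/2}+|p-p'|^2\le C\big(|y-y'|^2+|z'-z-p\cdot(y'-y)|\big),\tag{6.1}$$

*where $C$ depends only on $H$, $B$ and the chart.*

*Proof.* Assume that $\varepsilon=c-c'\ge0$. Write $w=w_c$, $w'=w_{c'}$, $\gamma=\gamma_c$, $D=w'-w$ and $g=D\circ\gamma$.

**Step 1: separation along $\gamma$.** By (5.2) and (a), the function $h=g/A$ satisfies

$$\dot h\le\Lambda Ah^2-\varepsilon/A\le\Lambda h^2-\varepsilon .$$

Suppose $|h(t_1)|<\sqrt{\varepsilon/\Lambda}$ for some $t_1$. The solution of $\dot k=\Lambda k^2-\varepsilon$ with $k(t_1)=h(t_1)$ decreases from $\sqrt{\varepsilon/\Lambda}$ to $-\sqrt{\varepsilon/\Lambda}$. We have $h\ge k$ before $t_1$ and $h\le k$ after $t_1$. So $h$ takes both signs, contrary to (b). Hence, with $m=e^{-2\lambda}\sqrt{\varepsilon/\Lambda}$,

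$$g\ge m\ \text{ on }[-2,2]\qquad\text{or}\qquad g\le-m\ \text{ on }[-2,2].\tag{6.2}$$

**Step 2: separation near $y$.** For $a\in T_yM$, let $a(t)$ be its parallel transport along $\gamma$. On $[s-1,s+1]$ define

$$\xi_a(t)=\exp_{\gamma(t)}\big((1-(t-s)^2)\,a(t)\big).$$

Let $z_a$ solve $\dot z_a=L(\xi_a,z_a,\dot\xi_a)+c$ with $z_a(s-1)=w(\gamma(s-1))$. It depends smoothly on $a$, with uniform $C^2$ bounds for $|a|\le\operatorname{diam}M$.

By (T1), $q_a=z_a-w\circ\xi_a$ satisfies $\dot q_a\ge-\lambda|q_a|$. Since $q_a(s-1)=0$, we have $q_a\ge0$. The function $a\mapsto q_a(s+1)=z_a(s+1)-w(\gamma(s+1))$ is smooth, nonnegative and zero at $a=0$. Therefore

$$0\le q_a(s)\le e^\lambda q_a(s+1)\le C|a|^2.$$

Thus $w(\exp_ya)=z_a(s)+O(|a|^2)$. So $w$ is differentiable at $y$, and in the chart

$$|w(x)-z-p\cdot(x-y)|\le C|x-y|^2.\tag{6.3}$$

Since $c'\le c$, the function $f=w'\circ\xi_a-z_a$ satisfies $\dot f\le\lambda|f|$. Also

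$$f(s-1)=g(s-1),\qquad f(s)=D(\exp_ya)-q_a(s),\qquad f(s+1)=g(s+1)-q_a(s+1).$$

In the second case of (6.2), integrating from $s-1$ to $s$ gives $f(s)\le-e^{-\lambda}m$. In the first case $f(s+1)\ge m-C|a|^2$, and integrating backward gives $f(s)\ge e^{-\lambda}m-Ce^\lambda|a|^2$. So, for one fixed choice of sign,

$$\pm D(x)\ge e^{-\lambda}m-C\,d(x,y)^2\qquad\text{for all }x\in M.\tag{6.4}$$

**Step 3: the inequality.** Put $S=z'-z-p'\cdot(y'-y)$. Applying (6.3) to both solutions gives

$$D(x)=S+(p'-p)\cdot(x-y)+O\big(|x-y|^2+|y-y'|^2\big).$$

In (6.4), take $x=y\mp\kappa(p'-p)$ with a small fixed $\kappa>0$. This point lies in the chart because $p$ and $p'$ are bounded. We obtain

$$\sqrt\varepsilon+|p-p'|^2\le C\big(|S|+|y-y'|^2\big).$$

Replacing $p'$ by $p$ changes $S$ by at most $|p-p'||y-y'|$, which Young's inequality absorbs. So (6.1) holds for both orderings of the two points. ∎

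**Lemma 6.4.** *Let $n\le3$, and let $\mathcal J\subset\mathbb R\times\mathbb R^n\times\mathbb R\times\mathbb R^n$ be a bounded set any two of whose points satisfy* (6.1). *For $\ell>0$, let $\Delta(\ell)$ be the set of $c$ such that*

$$\{y:\ (c,y,z,p)\in\mathcal J\text{ for some }z,p\}$$

*contains a connected set of diameter at least $\ell$. Then $\Delta(\ell)$ has measure zero.*

*Proof.* Replace $\mathcal J$ by its closure. By (6.1), $c$ and $p$ are functions of $P=(y,z)$ on a compact set $E\subset\mathbb R^{n+1}$. For $P\in E$ define the tilted box

$$Q(P,\rho)=\{(y',z'):\ |y'-y|_\infty\le\rho,\ \ |z'-z-p\cdot(y'-y)|\le\rho^2\}.$$

Its volume is $2^{n+1}\rho^{n+2}$.

If $Q(P,\rho)$ meets $Q(P',\rho)$, then $|y-y'|\le C\rho$ and $|z'-z-p\cdot(y'-y)|\le2\rho^2+C\rho|p-p'|$. By (6.1), $|p-p'|\le C\rho$. Hence $Q(P',\rho)\subset Q(P,\Gamma\rho)$ for a constant $\Gamma\ge1$ independent of $\rho$.

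For small $\rho$, take a maximal disjoint family of boxes $Q(P_i,\rho)$. It has $O(\rho^{-n-2})$ members, and the boxes $Q_i=Q(P_i,\Gamma\rho)$ cover $E$. The $Q_i$ have bounded overlap, because $Q(P_j,\rho)\subset Q(P_i,\Gamma^2\rho)$ whenever $Q_j$ meets $Q_i$.

Let $J_i$ be the smallest interval containing $c(E\cap Q_i)$. By (6.1), $|J_i|\le C\rho^4$, and $|p-p(P_i)|\le C\rho$ on $E\cap Q_i$.

Fix an integer $k$. Cut every edge of the parallelepiped $Q_i$ into $k$ equal parts, which produces $k^{n+1}$ cells. Call $Q_i$ *full* if every cell meets $E$. The $Q_i$ lie within distance $O(\rho)$ of the compact set $E$, so bounded overlap gives $\sum_i\operatorname{vol}(Q_i\setminus E)\to0$ as $\rho\to0$. Thus only $o(\rho^{-n-2})$ boxes are not full.

Two points of $E$ in equal or adjacent cells of $Q_i$ satisfy

$$|y-y'|\le C\rho/k,\qquad|z'-z-p\cdot(y'-y)|\le C\rho^2/k .$$

By (6.1), their levels differ by at most $C\rho^4/k^2$. Any two cells are joined by a chain of at most $(n+1)k$ adjacent cells. So $|J_i|\le C\rho^4/k$ for every full box. Therefore

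$$\sum_i|J_i|\le C\rho^{2-n}\big(k^{-1}+o(1)\big),$$

with $C$ independent of $k$.

The boxes have diameter $O(\rho)$, so each $c\in\Delta(\ell)$ lies in at least $\ell/(C\rho)$ of the intervals $J_i$. Hence $\Delta(\ell)$ has outer measure at most $C\ell^{-1}\rho^{3-n}(k^{-1}+o(1))$. Let $\rho\to0$ and then $k\to\infty$. ∎

**Proof of Theorem 6.1.** Suppose that $\gamma_c$ is constant. Its lift is then a rest point of (5.1), so $b$ is constant, and (a) forces $b=0$. At this point $H_p=0$, $H_u=0$, $H_x=0$ and $H=c$. So $c$ is a critical value of $H$, and such values form a null set by Sard's theorem. This settles the case $H_p(x,u,0)\equiv0$.

If $\gamma_c$ is not constant, then it is not constant on any interval, by uniqueness for (5.1). Cover $M$ by the open unit balls of finitely many charts. Then $c$ belongs to $\Delta(1/j)$ for the set $\mathcal J$ of Lemma 6.3, for some integers $B,j$ and some chart. When $n\le3$, these countably many sets are null by Lemma 6.4. ∎

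**Proof of Theorem B.** Let $c\notin\Sigma$ be a level that is not neutral. By Theorem 6.1, almost every $c$ is of this kind.

Fix $B\ge|c|$. There is $\alpha>0$ such that $|\chi(\mu)|\ge\alpha$ for all ergodic Mather measures of all stationary solutions of level $c$ bounded by $B$. Let $w$ be such a solution, and suppose it is Lyapunov stable. By (T3) and ergodic decomposition, all its Mather measures have $\chi\ge\alpha$. By (T3) again, $w$ attracts a neighbourhood exponentially fast.

Let $w\ne w'$ be two such stable solutions, labelled so that $w'(x)>w(x)$ at some point $x$. Take a $w$-calibrated curve $\gamma$ on $(-\infty,0]$ ending at $x$, and put $r=(w'-w)\circ\gamma$. By (5.2), $r>0$ on $(-\infty,0]$, and

$$\log\frac{r(0)}{2B}\le\log\frac{r(0)}{r(-T)}\le\int_{-T}^0b+\Lambda T\|w'-w\|.$$

Every limit of time averages along the lift of $\gamma$ is a Mather measure of $w$. Dividing by $T$ and letting $T\to\infty$ therefore gives $\|w'-w\|\ge\alpha/\Lambda$. By (P1) and the Arzelà–Ascoli theorem, there are only finitely many such solutions. This proves (1).

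The basins of the stable solutions are open. If $T^c_t\varphi\to-\infty$, choose $t_1$ with $T^c_{t_1}\varphi\ll\varphi$. Every nearby $\psi$ satisfies $T^c_{t_1}\psi\le\varphi$, so its solution also tends to $-\infty$. The same argument applies to $+\infty$. Thus the set in (2) is open. Its complement is thin by Theorem A, so it is dense. ∎

## 7. Proof of Theorem D

**Part 1.** Write $\Sigma_0=\{c_k\}$. Let $f$ be the continuous generalized inverse of $c\mapsto c+\sum_{c_k<c}2^{-k}$. Then $f$ is nondecreasing, 1-Lipschitz and onto. The set $f^{-1}(c)$ is a nondegenerate interval exactly when $c\in\Sigma_0$. Adapting an example of [BS], take

$$H=|p+1|-1+f(u)\qquad\text{on }\mathbb R/2\pi\mathbb Z .$$

If $c\notin\Sigma_0$, every solution converges to the constant $f^{-1}(c)$, by comparison with solutions of $\dot r=c-f(r)$.

If $c\in\Sigma_0$, then $r_0+a\sin(x-t)$ is a solution for $r_0$ in the interior of $f^{-1}(c)$ and small $a>0$. The semigroup is nonexpansive. So every solution starting within $a/2$ of this one is bounded and does not converge.

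**Part 2.** Use coordinates $(x,y,\vartheta)$ on $(\mathbb R/2\pi\mathbb Z)^3$. Put $\rho=2-\cos x-\cos y$ and $a=1/50$. Take $c=0$ and

$$H=\tfrac12|p|^2+\rho\,p_x+p_\vartheta-2u\sin x-4a^2\rho^3 .$$

Let $\underline u=a\rho^2\cos(\vartheta-t)$. Since $|D\rho|^2\le2\rho$ and $\rho\le4$,

$$\underline u_t+H(\cdot,\underline u,D\underline u)=\tfrac12|D\underline u|^2-4a^2\rho^3\le0 .$$

Consider the open set of data with $\underline u(0)\ll\varphi\ll\underline u(0)+a$. Their solutions satisfy $u\ge\underline u$.

Let $\gamma$ be an integral curve of the vector field $(\rho,0,1)$, and put $r(t)=u(\gamma(t),t)$. By (T1), $\dot r\le2r\sin x+4a^2\rho^3$. On the curve with $x=y=0$ this reads $\dot r\le0$. So $u$ does not tend to $+\infty$, and it is bounded by Theorem A(4).

On a curve with $y\ne0$ we have $\dot\rho=\rho\sin x$, and so

$$\frac d{dt}\frac r{\rho^2}\le4a^2\rho=4a^2\dot x .$$

Start at $(\pi,y,\pi)$, where $\rho\ge2$, so that $r(0)/\rho^2\le-3a/4$. The coordinate $x$ makes one full turn in time

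$$\tau=\frac{2\pi}{\sqrt{(2-\cos y)^2-1}} .$$

At that time $r/\rho^2\le-3a/4+8\pi a^2<0$. At the point $P=(\pi,y,\pi+\tau)$ we therefore have

$$u(P,\tau)<0,\qquad u(P,\tau+\pi)\ge\underline u(P,\tau+\pi)\ge4a .$$

Since $\tau\to\infty$ as $y\to0$, the solution does not converge.

**Part 3.** Let $f_t$ be the flow of a smooth vector field $X$, and take

$$H=\tfrac12|p|^2+p\cdot X(x)-\lambda u .$$

Adding a constant to $u$ changes the level, so it suffices to treat $c=0$. Embed $M$ in a Euclidean space, and put $\varphi_z(x)=|x-z|^2$ for $z\in M$.

The function $q(x,t)=\varphi_{f_tz}(x)$ satisfies $q_t+X\cdot Dq+\frac12|Dq|^2\le Cq$, with $C$ independent of $z$. Fix $\lambda\ge C$. Then $q$ is a subsolution, so $T^0_t\varphi_z\ge\varphi_{f_tz}$. Applying (T1) along $t\mapsto f_tz$ gives $T_t^0\varphi_z(f_tz)=0$.

By (4.3) and (T2), the closure $\mathcal K$ of $\{T^0_t\varphi_z:z\in M,\ t\ge\tau+1\}$ is compact, where $\tau$ is the time in (4.3). It is forward invariant. Each $\psi\in\mathcal K$ vanishes at a point $z$ for which $\psi\ge\varphi_z$, so it has exactly one zero. The map sending $\psi$ to its zero is continuous and onto $M$, and it intertwines $T^0_t$ with $f_t$. ∎

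Coercivity cannot be dropped from Theorem A either. Consider $u_t+u_x=\sin u+c$ on the circle, with $|c|<1$. Every datum that takes values on both sides of an unstable zero of $\sin u+c$ gives a bounded solution that rotates forever without converging.

## 8. General monotone semiflows

When bounded orbits are precompact, the argument of Section 3 needs no differential equation. It gives a version of Hirsch's theorem without strong monotonicity or smoothness.

**Theorem E.** *Let $X$ be a compact metric space, and let $(S^c_t)_{c\in\mathbb R}$ be order-preserving semiflows on $C(X)$, each jointly continuous in time and datum. Suppose that bounded orbits are precompact, and that $S_t^c\varphi\ll S_t^{c'}\varphi$ whenever $t>0$ and $c<c'$. Then, for all but countably many $c$, the data with bounded nonconvergent orbits form a thin set.*

*Proof.* Let $c<c'$, and suppose that $u(t)=S^c_t\varphi$ and $v(t)=S_t^{c'}\varphi$ are bounded. Let $\mathcal K$ be the closure of the set of functions $\max_{s\in J}u(s)$, where $J$ ranges over compact intervals, including single points. It is compact by the Arzelà–Ascoli theorem. So there is $\delta\in(0,1)$ such that

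$$S^{c'}_\tau(\psi-\delta)\ge S^c_\sigma\psi\qquad\text{for }\psi\in\mathcal K,\ \tau\in[1,2],\ |\sigma-\tau|\le\delta .$$

By induction on $k\in\mathbb N$, we get $v(k)\ge u(s)$ whenever $|s-k|\le k\delta$.

Cover $\mathcal K$ by $m$ sets of diameter at most $\delta$. For large $s_0$, put $k=\lfloor s_0\rfloor$ and $W_R=\max_{|s-s_0|\le R}u(s)$. Then $W_0\le W_2\le\dots\le W_{2m}\le v(k)$. Two of these functions $W_R$ lie in the same set of the cover, so $W_{R+2}\le W_R+\delta$ for some $R\le 2m-2$. For $\tau\in[1,2]$,

$$S^{c'}_\tau W_R\ge S_\tau^{c'}(W_{R+2}-\delta)\ge S^c_\tau W_{R+2}\ge W_R .$$

Iterating gives $v(t)\ge W_R\ge u(s_0)$ for all $t\ge k+1$. Hence $\limsup u\le\liminf v$ pointwise.

Let $\{x_j\}$ be dense in $X$. If $S^c_t\varphi$ is bounded and does not converge, then by precompactness the open interval

$$I_j(c,\varphi)=\Big(\liminf_{t\to\infty}S^c_t\varphi(x_j),\ \limsup_{t\to\infty}S_t^c\varphi(x_j)\Big)$$

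is nonempty for some $j$. For fixed $j$ and $\varphi$, these intervals are disjoint for distinct $c$. So each $\varphi$ has only countably many such levels.

Discard these levels for all $\varphi$ in a countable dense set. At any remaining level, between two data $\varphi\ll\psi$ with bounded orbits there is a datum with a convergent orbit. Hence, for each $j$ and each rational $q$, the data with bounded orbit and $q\in I_j(c,\varphi)$ form an unordered set. ∎

For finite $X$, Theorem E applies to $\dot x=f(x)+c(1,\dots,1)$ for every Lipschitz cooperative vector field $f$, with no irreducibility assumption.
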